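# Interactive Communication of Balanced Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender wishes to convey her input, without error, to a receiver who holds a correlated input. The pair of inputs is *balanced* if both parties have the same maximum number $\mu$ of candidates for the other's input. Orlitsky proved in 1993 that, for such pairs, one message may require about $2\log\mu$ bits, whereas $\log\mu+3\log\log\mu+11$ bits always suffice with three messages. We show that two messages are not asymptotically optimal: they may require $2\log\mu-\log\log\mu-O(1)$ bits. We then determine the worst case up to an additive constant for every fixed number $m\ge3$ of messages. It equals $\log\mu+\log\log\mu+\log^{(\lceil m/2\rceil)}\mu$, where $\log^{(k)}$ is the $k$-fold iterated logarithm. Without a limit on the number of messages, it equals $\log\mu+\log\log\mu$.

## I. Introduction

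Suppose that Alice holds a value $x$, Bob holds a value $y$, and both know a set $S$ that contains $(x,y)$. Bob must learn $x$ with certainty. If some value of $y$ leaves $\mu$ candidates for $x$, then at least $\log\mu$ bits have to be exchanged in the worst case. Up to rounding, this many bits would suffice if Alice knew $y$. Since she does not, a single message from her has to work for every input that Bob might hold. Interaction can reduce this cost, because Bob can tell Alice something about the candidates he needs to distinguish.

A natural class of such problems consists of the *balanced* pairs, in which Alice has the same maximum number of candidates for $y$ as Bob has for $x$. Orlitsky [1] showed that, for balanced pairs, one message can cost twice the optimum, while three messages are asymptotically optimal. These results leave two questions undecided, and to our knowledge both have remained open. Are two messages already asymptotically optimal? And how many bits beyond $\log\mu$ are necessary with a given number of messages? We answer the first question negatively and the second up to an additive constant for three or more messages.

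*Application:* Two sites store versions of a file that are close in Hamming distance, edit distance, or some other metric, and one site wants the version of the other. Closeness is symmetric, so the resulting pair is balanced, and $\mu$ is the largest size of a ball. Our results describe the tradeoff between bits and messages that can be guaranteed from the ball size alone.

*Related works:* Witsenhausen [2] characterized the cost of one message by a chromatic number. For arbitrary pairs, Orlitsky showed that two messages are within a factor of four of the optimum [3], up to an additive constant, and that they can lose a factor approaching two [4]. Four messages are asymptotically within a factor of three [5], and three messages are not asymptotically optimal in general [6], [7]. The pairs behind these separations are highly unbalanced. Quantum protocols for the same task are studied in [8].

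The closest work to ours is [1]. It proves that every balanced pair has a one-message protocol with $2\log\mu+O(1)$ bits, that this is tight, and that $\log\mu+3\log\log\mu+11$ bits suffice with three messages. Our upper bounds extend its hashing approach, and they share with [9] the idea of hashing into small cells that are then resolved separately.

Interactive transmission with shared randomness and a positive error probability is treated in [10], [11]. Iterated logarithms also govern the round tradeoff for sparse set disjointness [12], where they appear as a factor rather than as an additive term. Our Lemma 7 adapts Aldridge's argument on disguised items in group testing [13].

*Contributions:* We associate with every protocol a *defect*, which measures how far the protocol is from separating a given set of candidates. We show that a lower bound on the expected defect of a Poisson sample yields a zero-error lower bound for one random balanced pair. We then bound the defect for each number of messages and give matching constructions for three or more messages. For two messages, our bounds agree in the leading term but leave a gap of $\log\log\mu+O(1)$ bits. Table I collects the results.

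*Organization:* Section II fixes the model. Section III develops the tools that apply to all protocols. Sections IV, V and VI treat two messages, unrestricted interaction, and a fixed number of messages, respectively. Section VII lists the remaining questions.

## II. Preliminaries

**Table I.** Bounds on the worst-case length $W_m(\mu)$. Additive constants, which may depend on $m$, are omitted.

| Messages $m$ | Upper bound in [1] | Lower bound | Upper bound |
|---|---|---|---|
| $1$ | $2\log\mu$ | $2\log\mu$ [1] | $2\log\mu$ [1] |
| $2$ | $2\log\mu$ | $2\log\mu-\log\log\mu$ | $2\log\mu$ [1] |
| $3,4$ | $\log\mu+3\log\log\mu$ | $\log\mu+2\log\log\mu$ | matching |
| $2k-1,\,2k$, with $k\ge2$ | $\log\mu+3\log\log\mu$ | $\log\mu+\log\log\mu+\log^{(k)}\mu$ | matching |
| unrestricted | $\log\mu+3\log\log\mu$ | $\log\mu+\log\log\mu$ | matching |

We identify a pair with its finite support $S\subseteq\mathcal X\times\mathcal Y$ and write $S(y)\triangleq\{x:(x,y)\in S\}$. Its two *ambiguities* are
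$$\mu(S)\triangleq\max_y|S(y)|,\qquad \eta(S)\triangleq\max_x|\{y:(x,y)\in S\}|.$$
The pair is *balanced* if $\mu(S)=\eta(S)$. We use the usual protocol trees [14].

**Definition 1.** A *protocol* is a finite rooted tree whose internal nodes belong alternately to Alice and Bob. Each node of Alice carries a function from $\mathcal X$ to its children, and each node of Bob carries a function from $\mathcal Y$ to its children. The edges leaving a node are labeled by a prefix-free set of binary strings. The protocol is *correct* for $S$ if, for every $y$, the inputs $(x,y)$ with $x\in S(y)$ lead to distinct leaves.

The *number of messages* is the depth of the tree, the *length* is the largest number of bits on a path from the root to a leaf, and the *size* is the number of leaves. A protocol of size $T$ has length at least $\log T$.

**Definition 2.** Let $C_m(S)$ be the least length of a correct protocol for $S$ with at most $m$ messages, where $m=\infty$ is allowed. Let $W_m(\mu)$ be the maximum of $C_m(S)$ over all balanced pairs with $\mu(S)=\mu$.

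We will use three elementary facts.

- Every pair satisfies $C_1(S)\ge C_2(S)\ge\dots\ge C_\infty(S)\ge\log\mu(S)$.
- If both ambiguities are at most $\mu$, then $C_m(S)\le W_m(\mu)$. Indeed, adding a disjoint complete $\mu\times\mu$ pair makes $S$ balanced and does not decrease $C_m$.
- In that case each $x$ has to be distinguished from at most $\mu(\mu-1)$ other inputs. Greedy coloring thus gives $W_1(\mu)\le 2\log\mu+1$.

Throughout, $\log$ has base two and $[n]\triangleq\{1,\dots,n\}$. Asymptotic statements refer to $\mu\to\infty$.

We use the following standard tools [15], [16].

- *Local lemma.* Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but $d$ others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
- *Harris's inequality.* Two bounded functions of independent real random variables are nonnegatively correlated if both are nondecreasing or both are nonincreasing.
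- *Chernoff bounds.* A binomial or Poisson variable of mean at most $a$ exceeds $2a$ with probability at most $e^{-a/3}$. A Poisson variable of mean $a$ is below $a/2$ with probability at most $e^{-a/8}$.
- *Hoeffding's inequality.* A $\mathrm{Bin}(s,p)$ variable exceeds its mean by $t\ge 0$ or more with probability at most $e^{-2t^2/s}$.

## III. Generic Protocols

Once Alice's behavior is fixed, Bob can choose his messages optimally for each $y$. We therefore remove his functions from the description of a protocol.

**Definition 3.** A *scheme* $\Pi$ on a finite set $U$ is a finite rooted tree in which every internal node belongs to Alice or Bob, and every node of Alice carries a function from $U$ to its children. A *strategy* $\beta$ selects one child at every node of Bob. Together with $x\in U$, it determines a leaf $\lambda(x,\beta)$. The *defect* of a finite multiset $Z$ of elements of $U$ is
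$$D_\Pi(Z)\triangleq|Z|-\max_\beta\big|\{\lambda(x,\beta):x\in Z\}\big|,$$
where $|Z|$ counts multiplicities.

For a leaf $\lambda$, let $A_\lambda$ be the set of all $x$ that every node of Alice on the path to $\lambda$ sends along this path. If one element reaches $\lambda$ under a strategy, then the elements that reach $\lambda$ under this strategy are exactly those of $A_\lambda$. If the root belongs to Alice, its function partitions $U$ into *cells* $U_j$, and we regard the $j$th subtree as a scheme on $U_j$.

**Definition 4.** A $\mathsf B_0$-scheme is a single leaf. For $k\ge1$, an $\mathsf A_k$-scheme has a root of Alice whose subtrees are $\mathsf B_{k-1}$-schemes, and a $\mathsf B_k$-scheme has a root of Bob whose subtrees are $\mathsf A_k$-schemes.

**Lemma 1.** *Let $\Pi$ be a scheme, and let $\Pi_1,\Pi_2,\dots$ be the subtrees below its root.*

1. *Both $D_\Pi(Z)$ and $|Z|-D_\Pi(Z)$ are nondecreasing in $Z$.*
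2. *If the root belongs to Bob, then $D_\Pi(Z)=\min_jD_{\Pi_j}(Z)$. If it belongs to Alice, then $D_\Pi(Z)=\sum_jD_{\Pi_j}(Z\cap U_j)$.*
3. *Bob's functions can be chosen to make $\Pi$ correct for $S$ if and only if $D_\Pi(S(y))=0$ for all $y$. In this case we say that $\Pi$ solves $S$.*
4. *If $S$ has a correct protocol of size $T$ with at most $2k$ messages, then a $\mathsf B_k$-scheme of size at most $T$ solves $S$.*

*Proof.* Adding an element to $Z$ increases the maximum in Definition 3 by zero or one, which gives 1). Statement 2) holds because strategies in different subtrees can be chosen independently. Statement 3) holds because Bob's functions amount to one strategy for each $y$.

For 4), note that every path has at most $k$ nodes of Alice. A node of Bob below the $k$th such node has only leaves as children, and we replace it by a leaf. We add a one-child root of Bob if the root belongs to Alice, and extend short paths by one-child nodes. These operations preserve the defect and do not increase the size. ∎

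### A. Existential Bounds

**Definition 5.** A *random scheme* has a fixed tree in which all leaves have the same depth, and the nodes of any one level have the same owner and the same number of children, a power of two. The values of Alice's functions are uniform and independent over all nodes and inputs. It is *$(s,r)$-separating* if $\Pr[D_\Pi(Z)>0]\le2^{-r}$ for every set $Z$ with at most $s$ elements.

With fixed-length messages, a random scheme of size $T$ has length exactly $\log T$.

**Lemma 2.** *Let both ambiguities of $S$ be at most $\mu$, where $\mu\ge2$. Every $(\mu,4\log\mu)$-separating random scheme has a realization that solves $S$.*

*Proof.* The event $D_\Pi(S(y))>0$ has probability at most $\mu^{-4}$ and depends only on the random values attached to inputs in $S(y)$. It is therefore mutually independent of all but at most $\mu(\mu-1)$ of the other such events. Since $e\mu^{-4}\mu^2\le1$, the local lemma applies. ∎

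All our constructions are assembled from the following operations.

**Lemma 3.** *Let $s\ge2$ be an integer and let $q$ be a power of two.*

1. *A single message of Alice with $q\ge s^22^{r-1}$ values is $(s,r)$-separating.*
2. *A root of Bob above $q$ independent copies of an $(s,r)$-separating scheme gives an $(s,qr)$-separating scheme.*
3. *Suppose that $\Pr[\mathrm{Bin}(s,1/q)>s']\le2^{-r}$. A root of Alice above $q$ independent copies of an $(s',r)$-separating scheme gives an $(s,r-\log(2q))$-separating scheme.*
4. *Let $s'\ge36\log s$. An $(s',6\log s)$-separating scheme can be turned into an $(s,4\log s)$-separating scheme by adding a root of Alice with at most $\max\{1,4s/s'\}$ children.*

*Proof.* Statement 1) is a union bound over the pairs in $Z$. In 2), the defect is positive only if it is positive in every copy. In 3), a positive defect requires that some cell receives more than $s'$ elements, or receives at most $s'$ elements that its subtree fails to separate. This has probability at most $2q2^{-r}$.

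For 4), let $q$ be the least power of two that is at least $\max\{1,2s/s'\}$. Then $q\le\max\{1,4s/s'\}\le s$. The binomial variable in 3) has mean at most $s'/2$, so it exceeds $s'$ with probability at most $e^{-s'/6}\le2^{-6\log s}$. Now apply 3) and use $\log(2q)\le2\log s$. ∎

### B. Defects of Poisson Samples

A *sample of intensity $s>0$* on a nonempty set $U$ is a random multiset $Z$ in which the multiplicities of the elements of $U$ are independent Poisson variables of mean $s/|U|$. Its restrictions to disjoint nonempty cells $U_j$ are independent samples of intensities $s_j=s|U_j|/|U|$.

The first lemma bounds the lower tail of the defect, whatever the shape of the scheme.

**Lemma 4.** *Let $Z$ be a sample of intensity $s$ and let $D=D_\Pi(Z)$. For every $\theta\ge0$,*
$$\mathbb E e^{-\theta D}\le\exp\left(-\theta\,\mathbb ED+\theta^2s/2\right).\tag{1}$$
*Consequently, any schemes $\Pi_1,\dots,\Pi_J$ satisfy*
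$$\mathbb E\min_jD_{\Pi_j}(Z)\ge\min_j\mathbb ED_{\Pi_j}(Z)-\sqrt{2s\ln J}.\tag{2}$$

*Proof.* By Lemma 1, Harris's inequality and Jensen's inequality,
$$\mathbb Ee^{-\theta|Z|}\ge\mathbb Ee^{-\theta D}\cdot\mathbb Ee^{-\theta(|Z|-D)}\ge\mathbb Ee^{-\theta D}\cdot e^{-\theta(s-\mathbb ED)}.$$
The left side equals $\exp(s(e^{-\theta}-1))\le\exp(-\theta s+\theta^2s/2)$, which proves (1). Writing $D_j=D_{\Pi_j}(Z)$, we obtain
$$\exp\left(-\theta\,\mathbb E\min_jD_j\right)\le\sum_j\mathbb Ee^{-\theta D_j}\le J\exp\left(-\theta\min_j\mathbb ED_j+\theta^2s/2\right).$$
For $J\ge2$, the choice $\theta=\sqrt{2(\ln J)/s}$ gives (2). The case $J=1$ is trivial. ∎

**Lemma 5.** *Let $\Pi$ be an $\mathsf A_1$-scheme of size at most $q$, let $Z$ be a sample of intensity $s$, and put $w=\frac14\min\{s,s^2/q\}$. Then*
$$\Pr[D_\Pi(Z)=0]\le e^{-w}\qquad\text{and}\qquad\mathbb ED_\Pi(Z)\ge w.$$

*Proof.* Add empty cells until there are $q$ cells. Let $\varphi(z)=z-\ln(1+z)$ and $\psi(z)=z-1+e^{-z}$. A cell of intensity $s_j$ receives at most one element with probability $e^{-\varphi(s_j)}$, and its expected contribution to the defect is $\psi(s_j)$. Both functions vanish at zero, and
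$$\psi'(z)\ge\varphi'(z)=\frac z{1+z}\ge\frac12\min\{1,z\}.$$
Hence $\psi(z)\ge\varphi(z)\ge\frac14\min\{z,z^2\}$. Convexity gives $\sum_j\varphi(s_j)\ge q\varphi(s/q)\ge w$, and both statements follow. ∎

### C. A Hard Balanced Pair

All our lower bounds use the same random pair.

**Construction 1.** Let $n=\mu^4$ and $s=\mu/2$. Draw independent samples $Z_1,\dots,Z_n$ of intensity $s$ on $[n]$, and set
$$S_\mu\triangleq\{(x,y)\in[n]^2:x\in Z_y\}.$$

**Lemma 6.** *With probability $1-o(1)$, the following statements hold.*

1. *Both ambiguities of $S_\mu$ are at most $\mu$, and $|Z_y|\ge s/2$ for all $y$.*
2. *The total number of repetitions satisfies $\sum_y(|Z_y|-|S_\mu(y)|)\le n/\mu$.*
3. *For every $A\subseteq[n]$ with $|A|\ge n/\sqrt s$, at most $5n/\sqrt s$ values of $y$ satisfy $|S_\mu(y)\cap A|\le1$.*

*Proof.* Each $|Z_y|$, and the total multiplicity of each $x$ over all samples, is Poisson with mean $s$. The Chernoff bounds and a union bound give 1). The sum in 2) has expectation $n^2\psi(s/n)\le s^2/2$, with $\psi$ as in the previous proof. Since $n/\mu=\mu^3$, Markov's inequality gives 2).

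For a set $A$ as in 3) and large $\mu$,
$$\Pr[|Z_y\cap A|\le1]\le(1+\sqrt s)e^{-\sqrt s}\le e^{-\sqrt s/2}.$$
The probability that this happens for some such $A$ and all $y$ in some set of size at least $4n/\sqrt s$ is at most $4^ne^{-2n}=o(1)$. By 2), at most $n/\mu\le n/\sqrt s$ samples contain a repetition. This proves 3). ∎

We now pass from expected defects to zero-error lower bounds. There are too many schemes for a direct union bound. However, leaves with large sets $A_\lambda$ can serve only few inputs, so it suffices to describe the remaining leaves.

**Theorem 1.** *Let $n$ and $s$ be as in Construction 1. Let $\mathcal F$ be a family of schemes on $[n]$, fixed before the samples are drawn. Suppose that every $\Pi\in\mathcal F$ has at most $s\ln^3\mu$ nodes and satisfies $\mathbb ED_\Pi(Z)\ge s\mu^{-1/10}$ for a sample $Z$ of intensity $s$. Then, with probability $1-o(1)$, no member of $\mathcal F$ solves $S_\mu$.*

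*Proof.* Put $V=s\ln^3\mu$ and $d=s\mu^{-1/10}$. Call a leaf $\lambda$ *light* if $|A_\lambda|<n/\sqrt s$, and *heavy* otherwise. The *outline* of a scheme consists of its ordered tree, the owners of its internal nodes, the set of its light leaves, and the sets $A_\lambda$ of these leaves.

There are at most $4^V$ ordered trees with at most $V$ nodes, and at most $(e\sqrt s)^{n/\sqrt s}$ subsets of $[n]$ of size below $n/\sqrt s$. For large $\mu$, the number of outlines is thus at most
$$\left(16\,(e\sqrt s)^{n/\sqrt s}\right)^V\le\exp(n\mu^{0.6}).$$
For each outline that occurs in $\mathcal F$, fix one representative $\Pi^*\in\mathcal F$. By (1) with $\theta=d/(2s)$ and independence of the samples,
$$\Pr\left[\sum_yD_{\Pi^*}(Z_y)\le\frac{nd}2\right]\le\exp\left(-\frac{nd^2}{8s}\right)=\exp\left(-\frac{n\mu^{0.8}}{16}\right).$$
Hence, with probability $1-o(1)$, the statements of Lemma 6 hold and every representative satisfies
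$$\sum_yD_{\Pi^*}(Z_y)>\frac{nd}2=\frac{n\mu^{0.9}}4.\tag{3}$$

Assume that this is the case and that some $\Pi\in\mathcal F$ solves $S_\mu$, with strategy $\beta_y$ for input $y$. If $(x,y)\in S_\mu$ ends in the leaf $\lambda$, then correctness forces $S_\mu(y)\cap A_\lambda=\{x\}$. By Lemma 6, at most $5Vn/\sqrt s$ elements of $S_\mu$ therefore end in heavy leaves.

Let $\Pi^*$ represent the outline of $\Pi$. An input $(x,y)$ that ends in a light leaf of $\Pi$ ends in the same leaf of $\Pi^*$ under $\beta_y$, since this leaf has the same set $A_\lambda$ in both schemes. For fixed $y$, these leaves are distinct. Consequently,
$$\sum_yD_{\Pi^*}(Z_y)\le\frac n\mu+\frac{5Vn}{\sqrt s}\le n\mu^{0.6}$$
for large $\mu$, contradicting (3). ∎

## IV. Two Messages

In a two-message protocol, Bob names a partition of $\mathcal X$ and Alice names the cell that contains $x$. A single partition has a short description, so here a direct count suffices.

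**Theorem 2.** *The worst-case length with two messages satisfies*
$$2\log\mu-\log\log\mu-O(1)\le W_2(\mu)\le2\log\mu+1.$$

*Proof.* The upper bound holds already for $W_1$. For the lower bound, consider Construction 1. Say that a partition *splits* $Z_y$ if each cell contains at most one element of $Z_y$, counted with multiplicity. For an integer $q$ with $s\le q\le2\mu^2$, put
$$b_q\triangleq\frac{4qn\ln(8\mu^2)}{s^2}.$$
By Lemma 5, a fixed partition into at most $q$ cells splits each sample with probability at most $e^{-s^2/(4q)}$. The probability that some such partition splits at least $b_q$ samples is at most
$$q^n\,2^n\,e^{-b_qs^2/(4q)}=\left(\frac{2q}{8\mu^2}\right)^n\le2^{-n}.$$
With probability $1-o(1)$, this happens for no $q$ in the stated range, and the statements of Lemma 6 hold.

Now let a $\mathsf B_1$-scheme of size $T\le\mu^2$ solve $S_\mu$, and let $T_j$ be the size of its $j$th subtree. At least $n/2$ samples have no repetition. Each of them is split by the partition of some subtree, which must have $T_j\ge s/2$. Such a partition splits fewer than $b_{2T_j}$ samples. Summing over these subtrees gives
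$$\frac n2\le\frac{8Tn\ln(8\mu^2)}{s^2},\qquad\text{that is,}\qquad T\ge\frac{\mu^2}{64\ln(8\mu^2)}.$$
The last inequality also holds if $T>\mu^2$. Lemma 1 completes the proof. ∎

Together with the three-message bound of [1], or with Theorem 3 below, this determines the largest asymptotic loss of two messages.

**Corollary 1.** *Every balanced pair satisfies $C_2\le2C_\infty+1$. There is a sequence of balanced pairs with $C_\infty\to\infty$ and $C_2/C_\infty\to2$.*

**Remark 1.** In Orlitsky's formulation [3], the messages only have to be prefix-free among those that are possible given the input of their receiver. A protocol of length $\ell$ with $m$ messages then has at most $(\ell+1)^m2^\ell$ transcripts. All our lower bounds are bounds on the size, so they hold in that formulation with a loss of $O(m\log\log\mu)$ bits. In particular, Corollary 1 holds there as well. The additive-constant results below refer to Definition 1.

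## V. Unrestricted Interaction

We first show that no amount of interaction makes the expected defect very small, unless the size exceeds the intensity by a logarithmic factor.

**Lemma 7.** *For a scheme $\Pi$ of size $T$ and a sample $Z$ of intensity $s$,*
$$\mathbb ED_\Pi(Z)\ge\frac s2\,e^{-T/s}.$$

*Proof.* Call an occurrence of $x$ in $Z$ *hidden* if every set $A_\lambda$ containing $x$ still meets $Z$ after this occurrence is removed. Under an optimal strategy, all but at most $2D_\Pi(Z)$ occurrences are alone in their leaves, and these are not hidden. The number $N$ of hidden occurrences is thus at most $2D_\Pi(Z)$.

Let $s_\lambda=s|A_\lambda|/|U|$, and omit leaves with $A_\lambda=\emptyset$. A Poisson variable $P$ of mean $a$ satisfies $\mathbb E[Pf(P-1)]=a\,\mathbb Ef(P)$. Therefore,
$$\begin{aligned}\mathbb EN&=\frac s{|U|}\sum_{x\in U}\Pr[Z\text{ meets every }A_\lambda\ni x]\\&\overset{(a)}\ge\frac s{|U|}\sum_{x\in U}\ \prod_{\lambda:\,x\in A_\lambda}(1-e^{-s_\lambda})\\&\overset{(b)}\ge s\exp\left(\frac1s\sum_\lambda s_\lambda\ln(1-e^{-s_\lambda})\right)\overset{(c)}\ge se^{-T/s}.\end{aligned}$$
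Here $(a)$ is Harris's inequality, $(b)$ is Jensen's inequality, and $(c)$ uses $-z\ln(1-e^{-z})\le z/(e^z-1)\le1$. ∎

A matching construction must avoid losing a constant factor in every round. We achieve this with cells whose loads are increasingly close to their means.

**Construction 2.** Let $\Gamma_0$ be a single random message of Alice with $2^{22}$ values. In $\Gamma_{i+1}$, Bob sends one of $4$ values, Alice replies with one of $16$ values, and the parties continue with an independent copy of $\Gamma_i$.

**Lemma 8.** *The scheme $\Gamma_i$ has size $2^{22}\cdot64^i$ and is $(s_i,r_i)$-separating, where*
$$s_i=16^i+128\cdot8^i,\qquad r_i=4^i+7.$$

*Proof.* The size is immediate. For $i=0$, apply Lemma 3 with $2^{22}\ge129^2\cdot2^7$. For the induction step, $\mathrm{Bin}(s_{i+1},1/16)$ has mean $s_i-64\cdot8^i$, and $s_{i+1}\le1040\cdot16^i$. By Hoeffding's inequality, it exceeds $s_i$ with probability at most
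$$\exp\left(-\tfrac{8192}{1040}\,4^i\right)\le2^{-8\cdot4^i}\le2^{-r_i}.$$
By Lemma 3, Alice's message gives an $(s_{i+1},r_i-5)$-separating scheme. Bob's message raises the second parameter to $4(r_i-5)=4^{i+1}+8\ge r_{i+1}$. ∎

**Theorem 3.** *The worst-case length with unrestricted interaction is*
$$W_\infty(\mu)=\log\mu+\log\log\mu+O(1).$$
*The upper bound is achieved with $O(\log\log\mu)$ messages.*

*Proof.* Let $i$ be the least integer with $4^i\ge6\log\mu$. Then $16^i\ge36\log\mu$, and $\Gamma_i$ is $(16^i,6\log\mu)$-separating. Statement 4) of Lemma 3 yields a $(\mu,4\log\mu)$-separating scheme with at most $2i+2$ messages and size
$$O\left(64^i\cdot\mu/16^i\right)=O(\mu\log\mu).$$
Lemma 2 gives the upper bound.

For the lower bound, let $s=\mu/2$, and let $\mathcal F$ consist of all schemes on $[n]$ that have size at most $(s\ln\mu)/20$ and no one-child nodes. Each has at most $(s\ln\mu)/10$ nodes. By Lemma 7, its expected defect is at least $\frac s2\mu^{-1/20}$, which exceeds $s\mu^{-1/10}$ for large $\mu$. By Theorem 1, with probability $1-o(1)$ none of these schemes solves $S_\mu$. Since one-child nodes can be removed from any scheme, every correct protocol for $S_\mu$ then has size greater than $(\mu\ln\mu)/40$. ∎

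## VI. A Fixed Number of Messages

We use a version of the iterated logarithm that is defined for all $z\ge0$:
$$g_0(z)=g_1(z)\triangleq z,\qquad g_{k+1}(z)\triangleq g_k(\ln(1+z))\quad(k\ge1).$$
Each $g_k$ is increasing and concave and vanishes at zero. In particular,
$$g_{k+1}(z)\le g_k(z)\le z,\qquad g_k(\alpha z)\ge\alpha g_k(z)\quad\text{for }0\le\alpha\le1.\tag{4}$$
For fixed $k\ge2$, both $\log g_k(\mu)$ and $\log g_{k-1}(\ln\mu)$ equal $\log^{(k)}\mu+O(1)$. Constants in this section may depend on $k$.

### A. Upper Bound

**Construction 3.** For integers $s\ge2$, we define random schemes $\Psi_k(s)$ for $k\ge1$ and $\Phi_k(s)$ for $k\ge2$. Numbers of children are rounded up to powers of two.

- In $\Psi_1(s)$, Bob sends one of $s$ values and Alice replies with one of $s^2$ values.
- The scheme $\Phi_k(s)$ is obtained from $\Psi_{k-1}(s')$, with $s'=\lceil36\log s\rceil$, by adding a root of Alice as in statement 4) of Lemma 3.
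- For $k\ge 2$, the scheme $\Psi_k(s)$ has a root of Bob above $s/\log s$ independent copies of $\Phi_k(s)$.

**Lemma 9.** *The scheme $\Psi_k(s)$ has $2k$ messages, has size $O(s^2g_k(s))$, and is $(s,s)$-separating. The scheme $\Phi_k(s)$ has $2k-1$ messages, has size $O(s\,g_k(s)\log s)$, and is $(s,4\log s)$-separating.*

*Proof.* The scheme $\Psi_1(s)$ has size at most $4s^3$ and is $(s,s)$-separating by statements 1) and 2) of Lemma 3. Assume the assertion for $\Psi_{k-1}$. Since $s'\ge6\log s$, statement 4) shows that $\Phi_k(s)$ is $(s,4\log s)$-separating. Its size is
$$O\left(\frac s{s'}\,(s')^2g_{k-1}(s')\right)=O(s\,g_k(s)\log s),$$
where we used (4) and $s'=O(\ln(1+s))$. Statement 2) now gives the assertion for $\Psi_k(s)$. ∎

### B. Lower Bound

We first bound how unlikely a positive defect can be, and then deduce a bound on its expectation.

**Definition 6.** The *failure exponent* of a scheme $\Pi$ is
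$$\mathcal E_\Pi(s)\triangleq-\ln\Pr[D_\Pi(Z)>0],$$
where $Z$ is a sample of intensity $s$.

The exponent is finite, since a repetition in $Z$ causes a positive defect. The next lemma expresses that a cell of small intensity is occasionally overloaded. It prevents Alice from gaining by using very small cells.

**Lemma 10.** *Suppose that $\mathcal E_\Pi(z)\le b/(z\,g_k(z))$ for all $z>0$. Then, for all $s,H>0$,*
$$\mathcal E_\Pi(s)\le2H+\frac{2b}{s\,g_k(H)}.$$
*The term $2H$ may be omitted if $s\ge H$.*

**Lemma 11.** *Let $k\ge1$ and $a_k=32\cdot96^{k-1}$. Every $\mathsf A_k$-scheme and every $\mathsf B_k$-scheme $\Pi$ of size $T$ satisfies*
$$\mathcal E_\Pi(s)\le\frac{a_kT}{s\,g_k(s)}\qquad\text{for all }s>0.$$

These lemmas are proved in Appendices A and B. Both Appendix B and the next proof use the following observation. Let a scheme of size $T$ have a root of Alice, with subtrees of sizes $T_j$ and cells of intensities $s_j$, where $\sum_js_j=s$. Call cell $j$ *thin* if
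$$T_j\le2Ts_j/s.\tag{5}$$
The other cells have total intensity at most $s/2$, so the thin cells have total intensity at least $s/2$. Thin cells are nonempty, because $T_j\ge1$.

**Lemma 12.** *For every $k\ge1$ and $\gamma\in(0,1)$, there is a constant $c\in(0,1]$ such that the following holds for all sufficiently large $\mu$. Put $\Lambda=\ln\mu$, let $\Pi$ have size $T$, and let $Z$ be a sample of intensity $s\le\mu$. Then*
$$\mathbb ED_\Pi(Z)\ge s\mu^{-\gamma}$$
*in each of the following cases.*

- *(a) $\Pi$ is an $\mathsf A_k$-scheme and $T\le cs\Lambda\,g_{k-1}(\Lambda)$.*
- *(b) $\Pi$ is a $\mathsf B_k$-scheme, $T\le cs\Lambda\,g_{k-1}(\Lambda)$, and $s\ge\mu^\gamma$.*
- *(c) $\Pi$ is a $\mathsf B_k$-scheme and $T\le cs\Lambda\,g_k(\Lambda)$.*

*Proof.* We prove $(a)_1$ and the implications $(a)_k\Rightarrow(b)_k\Rightarrow(c)_k\Rightarrow(a)_{k+1}$, each statement being understood for all $\gamma$. Taking the least of three constants then gives a common $c$. None of the constants depends on the ground set.

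For $(a)_1$, take $c=1$. Lemma 5 gives $\mathbb ED_\Pi(Z)\ge s/(4\Lambda^2)\ge s\mu^{-\gamma}$ for large $\mu$.

For $(b)_k$, apply $(a)_k$ with $\gamma/3$ to every subtree below the root. There are at most $T\le\mu\Lambda^2\le\mu^2$ subtrees. By Lemma 1 and (2), for large $\mu$,
$$\mathbb ED_\Pi(Z)\ge s\mu^{-\gamma/3}-2\sqrt{s\Lambda}\ge s\left(\mu^{-\gamma/3}-2\sqrt\Lambda\,\mu^{-\gamma/2}\right)\ge s\mu^{-\gamma}.$$

For $(c)_k$, the case $s\ge\mu^{\gamma/2}$ follows from $(b)_k$ with $\gamma/2$, since $g_k\le g_{k-1}$. Otherwise, apply Lemmas 10 and 11 with $H=\gamma\Lambda/8$. By (4), $g_k(H)\ge\gamma g_k(\Lambda)/8$. For $c\le\gamma^2/(64a_k)$ we obtain
$$\mathcal E_\Pi(s)\le\frac{\gamma\Lambda}4+\frac{16a_kc\Lambda}\gamma\le\frac{\gamma\Lambda}2.$$
Hence $\mathbb ED_\Pi(Z)\ge\Pr[D_\Pi(Z)>0]\ge\mu^{-\gamma/2}\ge s\mu^{-\gamma}$.

For $(a)_{k+1}$, let $c$ be half the constant that $(c)_k$ provides for $\gamma/2$. By (5), statement $(c)_k$ applies to the subtree of every thin cell. Summing their expected defects gives $\mathbb ED_\Pi(Z)\ge\frac s2\mu^{-\gamma/2}\ge s\mu^{-\gamma}$ for large $\mu$. ∎

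**Theorem 4.** *For every fixed $m\ge3$,*
$$W_m(\mu)=\log\mu+\log\log\mu+\log^{(\lceil m/2\rceil)}\mu+O(1).$$

*Proof.* Let $k=\lceil m/2\rceil$, so that $k\ge2$ and $2k-1\le m\le2k$. Lemmas 2 and 9, applied to $\Phi_k(\mu)$, give the upper bound.

For the lower bound, let $s=\mu/2$, and take $c$ from Lemma 12 with $\gamma=1/10$. Let $\mathcal F$ consist of all $\mathsf B_k$-schemes on $[n]$ of size at most
$$T_0\triangleq c\,s\,g_{k-1}(\ln\mu)\ln\mu.$$
For large $\mu$, each has at most $(2k+1)T_0\le s\ln^3\mu$ nodes and, by case (b), expected defect at least $s\mu^{-1/10}$. By Theorem 1, with probability $1-o(1)$ none of them solves $S_\mu$. Lemmas 1 and 6 then give $W_m(\mu)\ge\log T_0$, which is the claimed bound. ∎

Thus, for fixed $k\ge2$, passing from $2k-1$ to $2k$ messages improves the worst case by at most a constant, whereas passing from $2k$ to $2k+1$ messages improves it by an unbounded amount. Each lower bound holds for $S_\mu$ with probability $1-o(1)$, so one pair attains any fixed finite collection of them simultaneously.

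## VII. Conclusion

We showed that two messages can cost asymptotically twice the optimum on balanced pairs. The three messages used by Orlitsky are therefore necessary for asymptotic optimality on this class. For every fixed number of messages from three on, and for unrestricted interaction, we determined the worst-case length up to an additive constant.

The second-order term for two messages remains open, since Theorem 2 leaves a gap of $\log\log\mu+O(1)$ bits. Our hard pairs and our protocols are obtained probabilistically, and explicit constructions with the same parameters would be of interest. The lower bounds concern the worst balanced pair and do not determine the cost for a particular metric such as edit distance.

## Appendix A: Proof of Lemma 10

If $s\ge H$, the statement follows from $g_k(s)\ge g_k(H)$. Let $s<H$. Choose $\kappa>1$ with $\kappa(1+\ln\kappa)s=H$, and put $h=1+\ln\kappa$.

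Let $P$ and $P'$ be the laws of samples of intensities $s$ and $\kappa s$, and let $F$ be the event $D_\Pi(Z)>0$. For every multiset $Z$,
$$P(Z)/P'(Z)=e^{(\kappa-1)s}\kappa^{-|Z|}\ge\kappa^{-|Z|}.$$
With $N=\mathbb E_{P'}[\,|Z|\mid F\,]$, Jensen's inequality gives both
$$P(F)\ge P'(F)\,\kappa^{-N}\qquad\text{and}\qquad e^N\le\frac{\mathbb E_{P'}e^{|Z|}}{P'(F)}=\frac{e^{(e-1)\kappa s}}{P'(F)}.$$
The second inequality implies $N\le2\kappa s+\mathcal E_\Pi(\kappa s)$. Substituting this into the first yields
$$\mathcal E_\Pi(s)\le h\,\mathcal E_\Pi(\kappa s)+2\kappa s\ln\kappa\le\frac{hb}{\kappa s\,g_k(\kappa s)}+2H.$$
Since $\kappa s=H/h$, (4) gives $g_k(\kappa s)\ge g_k(H)/h$. Finally, $h^2/\kappa\le4/e<2$ for all $\kappa\ge1$, which proves the lemma. ∎

## Appendix B: Proof of Lemma 11

If $\Pr[D_\Pi(Z)=0]\le e^{-w}$ for some $w>0$, then
$$\mathcal E_\Pi(s)\le\ln\left(1+\frac1{e^w-1}\right)\le\ln\left(1+\min\left\{\frac1w,\frac2{w^2}\right\}\right).\tag{6}$$
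We argue by induction in three steps.

*$\mathsf A_1$-schemes.* Apply Lemma 5 and (6). If $T\ge s$, then $w=s^2/(4T)$ and $\mathcal E_\Pi(s)\le4T/s^2$. If $T<s$, then $w=s/4$ and $\mathcal E_\Pi(s)\le32/s^2\le32T/s^2$.

*From $\mathsf A_k$-schemes to $\mathsf B_k$-schemes.* By Lemma 1, the event $D_\Pi(Z)>0$ is the intersection of the increasing events $D_{\Pi_j}(Z)>0$. Harris's inequality gives
$$\mathcal E_\Pi(s)\le\sum_j\mathcal E_{\Pi_j}(s)\le\frac{a_k\sum_jT_j}{s\,g_k(s)}=\frac{a_kT}{s\,g_k(s)}.$$

*From $\mathsf B_k$-schemes to $\mathsf A_{k+1}$-schemes.* Put
$$H\triangleq\frac{\ln(1+s)}8,\qquad u\triangleq\frac{4a_kT}{s\,g_k(H)}.$$
We show that $\mathcal E_\Pi(s)\le3u$. By the induction hypothesis, Lemma 10 and (5), every thin cell $j$ satisfies $\mathcal E_{\Pi_j}(s_j)\le2H+u$, and even $\mathcal E_{\Pi_j}(s_j)\le u$ if $s_j\ge H$. A positive defect in one cell makes the total defect positive. We are therefore done if some thin cell has $s_j\ge H$.

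Otherwise there are at least $s/(2H)$ thin cells. Their defects are independent, and each is positive with probability at least $e^{-2H-u}$. Hence
$$\Pr[D_\Pi(Z)=0]\le e^{-w},\qquad w\triangleq\frac s{2H}\,e^{-2H-u}.$$
Since $e^{4H}=\sqrt{1+s}$, we have $2/w^2=\vartheta e^{2u}$ with $\vartheta\triangleq8H^2\sqrt{1+s}/s^2$. By (6),
$$\mathcal E_\Pi(s)\le\ln\left(1+\vartheta e^{2u}\right)\le2u+\vartheta.$$

It remains to check that $\vartheta\le u$. As $T\ge1$ and $g_k(H)\le H$, we have $u\ge4a_k/(sH)$. It thus suffices to show that $2H^3\sqrt{1+s}\le a_ks$. For $s\le1$, this follows from $H\le s/8$. For $s\ge1$, the bound $\ln(1+s)\le6(1+s)^{1/6}$ gives $2H^3\sqrt{1+s}\le1+s\le2s$.

By (4), $g_k(H)\ge g_{k+1}(s)/8$. We conclude that
$$\mathcal E_\Pi(s)\le3u\le\frac{96\,a_kT}{s\,g_{k+1}(s)}=\frac{a_{k+1}T}{s\,g_{k+1}(s)}.\qquad∎$$
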